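\documentclass[12pt]{amsart}
\usepackage[hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{ytableau}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exmp}[theorem]{Example}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Pow}{\operatorname{Pow}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\cY}{\mathcal{Y}}

\title{Strong and powerful $P$-tableaux for chains of cliques}
\author{Claude}
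\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Siegl's conjecture that powerful $P$-tableaux give the $e$-coefficients of the chromatic quasisymmetric function of two complete graphs joined by a path. We also prove his conjectured coefficientwise lower bound by strong $P$-tableaux in two cases: for all shapes when the incomparability graph is a chain of cliques, and for all natural unit interval orders when the shape has at most three columns.
\end{abstract}

\maketitle

\section{Introduction}
Let $P$ be a natural unit interval order on $\{1,\dots,n\}$ with incomparability graph $G=\inc(P)$. The chromatic quasisymmetric function of Shareshian and Wachs \cite{SW} is
\begin{equation}
X_G(\bx,q)=\sum_{\kappa}q^{\inv(\kappa)}x_{\kappa(1)}\cdots x_{\kappa(n)}=\sum_{\lambda\vdash n}c^P_\lambda(q)\,e_\lambda(\bx).
\end{equation}
Here $\kappa$ runs over the proper colorings of $G$ by positive integers, and $\inv(\kappa)$ is the number of edges $\{i<j\}$ with $\kappa(i)>\kappa(j)$. At $q=1$ this is Stanley's chromatic symmetric function \cite{Stanley}. Its Schur coefficients count $P$-tableaux \cite{Gasharov,SW}. Hikita \cite{Hikita} proved that $c_\lambda^P(1)\ge0$, and the stronger statement $c^P_\lambda(q)\in\NN[q]$ is the main result of \cite{OpenAI}.

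One would like to express $c_\lambda^P(q)$ as a sum over some of the $P$-tableaux of shape $\lambda$. This was done for hooks and two-column shapes in \cite{Hwang,BEPS}. For general shapes, Siegl \cite{Siegl} introduced the sets $\Str_P(\lambda)\subseteq\Pow_P(\lambda)$ of \emph{strong} and \emph{powerful} standard $P$-tableaux, which we recall in \S\ref{s defs}, and made the following two conjectures.

\begin{conjecture}[{\cite[\S7]{Siegl}}]
\label{conj barbell}
If $\inc(P)$ consists of two complete graphs joined by a path, then $c_\lambda^P(q)=\sum_{T\in\Pow_P(\lambda)}q^{\inv(T)}$ for all $\lambda\vdash n$.
\end{conjecture}

\begin{conjecture}[{\cite[Conjecture 1.5]{Siegl}}]
\label{conj lower}
For every natural unit interval order $P$ and every $\lambda\vdash n$,
\begin{equation}
\label{e lower}
c_\lambda^P(q)-\sum_{T\in\Str_P(\lambda)}q^{\inv(T)}\in\NN[q].
\end{equation}
\end{conjecture}

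The formula in Conjecture \ref{conj barbell} is proved in \cite{Siegl} when $\inc(P)$ is a path. The results of that paper give \eqref{e lower} for paths, and for hooks, two-column shapes, the shapes $(k,2^a)$, and certain shapes near the greedy partition of $P$. In each of these cases there is an exact formula for $c_\lambda^P(q)$ as a sum over a set of tableaux containing the strong ones.

We prove Conjecture \ref{conj barbell} in full (Theorem \ref{t barbell}). We do not settle Conjecture \ref{conj lower} in general, but we prove it under a condition on the overlaps of maximal cliques (Theorem \ref{t lower}). The condition holds for every $\lambda$ when $\inc(P)$ is a chain of cliques, and for every $P$ when $\lambda_1\le3$ (Corollaries \ref{c chains} and \ref{c three}). Powerful tableaux can overcount in both of these families, so the bound does not come from the inclusion $\Str_P(\lambda)\subseteq\Pow_P(\lambda)$. We obtain it from an injection constructed one clique at a time.

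Gebhard and Sagan \cite{GS} proved $e$-positivity for chains of cliques at $q=1$, and Tom \cite{Tom} found an explicit $e$-expansion for general $q$. We use a rooted form of Tom's formula, for which we include a short proof. Keeping track of a root vertex in this way goes back to \cite{GS}; see also \cite{TV}. Our contribution is the comparison of this expansion with strong and powerful tableaux.

\section{Strong and powerful $P$-tableaux}
\label{s defs}
\subsection{Preliminaries}
Write $[i,j]=\{i,i+1,\dots,j\}$, which is empty if $j<i$. Let $[k]_q=1+q+\dots+q^{k-1}$ and $[k]_q!=[1]_q\cdots[k]_q$. For a finite set $S$ of positive integers, let $x_S=\prod_{j\in S}x_j$, and let $S_{<c}$ and $S_{>c}$ be the sets of elements of $S$ below and above $c$.

A poset $P$ on $[1,n]$ is a \emph{natural unit interval order} if there are real numbers $y_1\le\dots\le y_n$ such that $i<_Pj$ exactly when $y_i+1<y_j$. The graphs $\inc(P)$ that arise are the graphs on $[1,n]$ whose maximal cliques are intervals. We list these cliques from left to right. A \emph{chain of cliques} is such a graph in which any two consecutive maximal cliques share exactly one vertex.

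A \emph{standard $P$-tableau} $T$ of shape $\lambda$ is a filling of the Young diagram of $\lambda$ that uses each element of $P$ once, with $T_{i,j}<_PT_{i+1,j}$ and $T_{i,j}\not>_PT_{i,j+1}$. Giving each element the index of its column produces a proper coloring, which determines $T$. We write $\inv(T)$ for the value of $\inv$ on this coloring. The \emph{content} of a coloring is its multiset of colors. For a tableau of shape $\lambda$ it is the multiset union $[1,\lambda_1]+[1,\lambda_2]+\cdots$.

\subsection{The two families of tableaux}
The definitions in this subsection are those of \cite{Siegl}.

\begin{defin}
A \emph{$j$-ladder} of a proper coloring is a connected component of the subgraph induced by the colors $j$ and $j+1$, where $j\ge1$. Each ladder is a path. It is \emph{left-unbalanced}, \emph{balanced}, or \emph{right-unbalanced} according as color $j$ occurs in it more often than, as often as, or less often than color $j+1$. A coloring is \emph{strong} if it has no right-unbalanced ladder. We write $\Str_P(\lambda)$ for the set of standard $P$-tableaux of shape $\lambda$ whose coloring is strong.
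\end{defin}

\begin{defin}
A word $w_1\cdots w_k$ in $P$ is a \emph{powersum word} if there is no $i<k$ with $w_i>_Pw_{i+1}$, and no $i<k$ with $w_i<_Pw_j$ for all $j>i$.

A \emph{powerful array} $A$ consists of left-justified rows of positive lengths $\alpha_1,\alpha_2,\dots$, not necessarily decreasing, and contains each element of $P$ once. Its rows must be powersum words, and it must satisfy
\begin{equation}
\label{e powerful}
A_{r,\min(j,\alpha_r)}<_PA_{s,j}\qquad\text{for all $r<s$ and $1\le j\le\alpha_s$}.
\end{equation}
Moving the entries to the tops of their columns gives a \emph{powerful $P$-tableau}, whose shape is the decreasing rearrangement of $\alpha$. We write $\Pow_P(\lambda)$ for the set of these tableaux of shape $\lambda$.
\end{defin}

Powersum words take their name from the power sum expansion of $X_G(\bx,q)$ \cite{SW,Athanasiadis}.

\begin{remark}
\label{r injective}
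A powerful tableau comes from only one powerful array. Indeed, let $w_j$ be the smallest entry in column $j$. The first row of the array is $w_1\cdots w_{\alpha_1}$, and $w_{\alpha_1}<_Pw_j$ for all $j>\alpha_1$ by \eqref{e powerful}. The first row is therefore the longest prefix of $w_1w_2\cdots$ that is a powersum word. Delete it and repeat.
\end{remark}

\subsection{Main results}
For integers $1\le a\le z<n$, the \emph{barbell} $G_{a,z,n}$ is the union of the complete graph on $[1,a]$, the path $a,a+1,\dots,z$, and the complete graph on $[z,n]$. Paths and lollipops are included, as are two complete graphs that share a vertex.

\begin{theorem}
\label{t barbell}
If $\inc(P)$ is a barbell, then for every $\lambda\vdash n$,
\begin{equation}
c_\lambda^P(q)=\sum_{T\in\Pow_P(\lambda)}q^{\inv(T)}.
\end{equation}
\end{theorem}

\begin{theorem}
\label{t lower}
Let $P$ be a natural unit interval order on $[1,n]$, and let $N\ge1$. Suppose that any two consecutive maximal cliques of $\inc(P)$ share either at most one vertex or at least $N-1$ vertices. Then \eqref{e lower} holds for every $\lambda\vdash n$ with $\lambda_1\le N$.
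\end{theorem}

\section{Gluing a clique at a root}
Let $H$ be a chain of cliques. We call its largest vertex the \emph{root}, and write $X_H(c)$ for the part of $X_H(\bx,q)$ contributed by colorings in which the root has color $c$. For $a\ge1$, define
\begin{equation}
B_a(c)=\sum_{\substack{|S|=a\\ c\in S}}q^{|S_{>c}|}x_S.
\end{equation}
Then $X_{K_a}(c)=[a-1]_q!\,B_a(c)$ and $\sum_cB_a(c)=[a]_q\,e_a$.

Let $H'$ be obtained from $H$ by adding $m\ge1$ larger vertices that form a clique with the root of $H$. To extend a coloring of $H$ with root color $c$, we choose the set $U\not\ni c$ of colors of the new vertices, the color $d\in U$ of the new root, and an ordering of $U\setminus\{d\}$. Hence
\begin{equation}
\label{e glue}
X_{H'}(d)=[m-1]_q!\,(\Gamma_mX_H)(d),\qquad
(\Gamma_mf)(d):=\sum_cf(c)\sum_{\substack{|U|=m\\ c\notin U,\ d\in U}}q^{|U_{<c}|+|U_{>d}|}x_U.
\end{equation}
The operator $\Gamma_m$ commutes with multiplication by symmetric functions. Its action on the $B_a$ is described by the intervals
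\begin{equation}
I_{a,m}(k)=\begin{cases}[k,m-1]&\text{if }k<a,\\ [m,k-1]&\text{if }k\ge a.\end{cases}
\end{equation}
Iterating the next lemma gives Tom's formula \cite{Tom} for chains of cliques.

\begin{lemma}
\label{l gamma}
For $a,m\ge1$,
\begin{equation}
\Gamma_mB_a=\sum_{k=0}^{a+m-1}\ \sum_{i\in I_{a,m}(k)}q^i\,e_k\,B_{a+m-k}.
\end{equation}
\end{lemma}
\begin{proof}
It is enough to work with finitely many variables. Fix $d$, and set
\[
L(y)=\prod_{j<d}(1+x_jy),\qquad R(y)=\prod_{j>d}(1+x_jy).
\]
Then
\[
E(y):=\sum_ke_ky^k=(1+x_dy)L(y)R(y),\qquad B(y):=\sum_aB_a(d)y^a=x_dyL(y)R(qy).
\]
The series $F=\sum_{a,m\ge1}y^aw^m(\Gamma_mB_a)(d)$ is a sum over $c\ne d$, and each summand is a product over the colors $j$. The color $c$ contributes $x_cy$.

For $c<d$, a color $j<c$ contributes $(1+x_jy)(1+qx_jw)$, and a color with $c<j<d$ contributes $(1+qx_jy)(1+x_jw)$. The second expression minus the first is $(q-1)(y-w)x_j$. So the sum over $c<d$ telescopes to
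\[
x_dyw\,(1+qx_dy)R(qy)R(qw)\,\frac{L(qy)L(w)-L(y)L(qw)}{(q-1)(y-w)}.
\]
For $c>d$, a color with $d<j<c$ contributes $(1+x_jy)(1+q^2x_jw)$, and a color $j>c$ contributes $(1+qx_jy)(1+qx_jw)$. The difference is now $(q-1)(y-qw)x_j$, and the sum over $c>d$ is
\[
qx_dyw\,(1+x_dy)L(y)L(qw)\,\frac{R(qy)R(qw)-R(y)R(q^2w)}{(q-1)(y-qw)}.
\]
Adding these and using
\[
q(1+x_dy)(y-w)-(1+qx_dy)(y-qw)=(q-1)y(1+qx_dw),
\]
we obtain
\begin{equation}
F=\frac{y}{q-1}\left(\frac{E(qy)B(w)}{y-w}-\frac{E(y)B(qw)}{y-qw}\right)+\frac{yw\,E(qw)B(y)}{(y-w)(y-qw)}.
\end{equation}
Expand in powers of $w/y$ and take the coefficient of $y^aw^m$. The first summand contributes $\frac{q^k-q^m}{q-1}e_kB_{a+m-k}(d)$ for $a\le k<a+m$. The second contributes $\frac{q^m-q^k}{q-1}e_kB_{a+m-k}(d)$ for $0\le k<m$. These cancel when $a\le k<m$, and the remaining terms give the stated formula.
\end{proof}

\section{Proof of Theorem \ref{t barbell}}
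Throughout this section $G=G_{a,z,n}$ and $m=n-z$. Let $\mathcal{C}$ be the set of pairs $(\beta,s)$ in which $\beta=(\beta_1,\dots,\beta_k)$ is a composition of $z$ with $\beta_1\ge a$, and $0\le s\le\min(\beta_k-1,m)$. For $(\beta,s)\in\mathcal{C}$, put
\begin{equation}
f_{\beta,s}(q)=[a-1]_q!\,[m]_q!\;q^s[\beta_k+m-2s]_q\prod_{r<k}q[\beta_r-1]_q.
\end{equation}
We express both sides of the theorem in terms of these polynomials.

\begin{lemma}
\label{l barbell expansion}
We have
\begin{equation}
X_G(\bx,q)=\sum_{(\beta,s)\in\mathcal{C}}f_{\beta,s}(q)\,e_{\beta_1}\cdots e_{\beta_{k-1}}\,e_{\beta_k+m-s}\,e_s.
\end{equation}
\end{lemma}
\begin{proof}
Lemma \ref{l gamma} gives $\Gamma_1B_h=B_{h+1}+q[h-1]_q\,e_hB_1$. So the subgraph $H$ induced on $[1,z]$ satisfies
\[
X_H(c)=[a-1]_q!\sum_\beta B_{\beta_k}(c)\prod_{r<k}q[\beta_r-1]_q\,e_{\beta_r},
\]
where $\beta$ runs over the compositions of $z$ with $\beta_1\ge a$.

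The nonzero terms of $\Gamma_mB_h$ are multiples of $e_sB_{h+m-s}$ or $e_{h+m-s}B_s$ with $0\le s\le\min(h-1,m)$. After summing over the color of the root, the terms for a given $s$ contribute $e_se_{h+m-s}$ times
\[
q^s[m-s]_q[h+m-s]_q+q^m[h-s]_q[s]_q=q^s[m]_q[h+m-2s]_q.
\]
Now take $h=\beta_k$ and apply \eqref{e glue}.
\end{proof}

By a powersum word \emph{on} a set $R\subseteq P$ we mean one that uses each element of $R$ once. The next two lemmas describe these words.

\begin{lemma}
\label{l insertion}
Let $R\subseteq P$ have at least two elements, and let $v=\max R$.
\begin{enumerate}
\item[(i)] If there is a powersum word on $R$, then $R$ induces a connected graph.
\item[(ii)] The powersum words on $R$ are obtained from those on $R\setminus\{v\}$ by inserting $v$ either immediately before a neighbor of $v$, or at the end of a word whose last letter is a neighbor of $v$.
\end{enumerate}
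\end{lemma}
\begin{proof}
The components of $R$ are totally ordered by $<_P$. A word with no descent $w_i>_Pw_{i+1}$ therefore lists them one after another in increasing order. If there are at least two, the last letter of the first component is less than every later letter. This proves (i).

For (ii), note that $v$ and its neighbors are maximal in $R$, and that every other element of $R$ is less than $v$. In a powersum word, $v$ must therefore be followed by a neighbor, or be last and preceded by a neighbor. Deleting $v$ creates no descent, since its neighbors are maximal. If a nonfinal letter of the shorter word were less than all later letters, it would not be maximal. It would then be less than $v$ as well, which is impossible in the original word. So the shorter word is a powersum word.

Conversely, the two kinds of insertion create no descent. They also create no nonfinal letter that is less than all later letters.
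\end{proof}

\begin{lemma}
\label{l position}
Let $R$ be an interval with $h$ elements such that either $[1,a]\subseteq R\subseteq[1,z]$ or $R\subseteq[a+1,z]$. Put $C_R=[a-1]_q!$ in the first case and $C_R=1$ in the second. For $1\le i\le h$, the sum of $q^{\inv}$ over the powersum words on $R$ with $\max R$ in position $i$ is $C_R\,q^{h-i}$.
\end{lemma}
\begin{proof}
This is clear if $R=[1,a]$ or $|R|=1$, since every ordering of a clique is a powersum word. Suppose it holds for $R$, and add a new largest vertex adjacent only to $v=\max R$. By Lemma \ref{l insertion}(ii), the new vertex lands in position $i\le h$ exactly when it is inserted before $v$ in position $i$, and this adds one inversion. It lands in position $h+1$ exactly when it is appended after $v$ in position $h$, and this adds none.
\end{proof}

We can now prove Theorem \ref{t barbell}.

\begin{proof}
By Remark \ref{r injective}, we may sum over powerful arrays in place of tableaux.

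We first determine the rows of a powerful array as sets. By Lemma \ref{l insertion}(i), a row that misses $[a,z]$ lies in $[1,a-1]$ or in $[z+1,n]$. The first entries of the rows form an increasing chain. A row inside $[1,a-1]$ would thus be the first row, and \eqref{e powerful} would fail for the entry $a$, which is adjacent to that whole row. So there is no such row. There is at most one row $Z$ inside $[z+1,n]$, and it comes last. Put $Z=\varnothing$ if there is none, and let $s=|Z|$. By connectedness, the other rows are, in order,
\[
R_1,\ \dots,\ R_{k-1},\ R_k\cup\big([z+1,n]\setminus Z\big),
\]
where $R_1,\dots,R_k$ are consecutive intervals that partition $[1,z]$ and $[1,a]\subseteq R_1$. Let $\beta_r=|R_r|$ and $h=\beta_k$.

For rows of this form, \eqref{e powerful} amounts to the following two conditions.
\begin{enumerate}
\item The first $s$ entries of row $k$ exist and are less than $z$.
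\item For $r<k$, if $\min R_{r+1}$ is in column $j$, then $\max R_r$ is not in column $\min(j,\beta_r)$.
\end{enumerate}

Fix $\beta$ and $s$, and choose row $k$ and the row $Z$ first. By Lemma \ref{l insertion}(ii), row $k$ arises from a powersum word on $R_k$ by replacing $z$ with a block consisting of the elements of $[z,n]\setminus Z$. Let $i$ be the position of $z$ in the word on $R_k$. If $i<h$, the block is any ordering that ends in $z$. If $i=h$, it is an arbitrary ordering. Condition (1) says that $i>s$, which forces $(\beta,s)\in\mathcal{C}$.

Reading $Z$ and then the block, with $z$ omitted, lists the elements of $[z+1,n]$ in increasing order of their columns. Every permutation occurs once for each position of $z$, so the inversions within $[z+1,n]$ contribute $[m]_q!$. The number of inversions between $z$ and $[z+1,n]$ is $m$ if $i<h$. It takes each value in $[s,m]$ once if $i=h$. By Lemma \ref{l position}, the total for these two rows is
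\[
C_{R_k}[m]_q!\Big(q^s[m-s+1]_q+q^m\sum_{i=s+1}^{h-1}q^{h-i}\Big)=C_{R_k}[m]_q!\;q^s[h+m-2s]_q.
\]

Next choose rows $k-1,k-2,\dots,1$ in turn. The only edge from $R_r$ to a later row joins $\max R_r$ to $\min R_{r+1}$. If these are in columns $i$ and $j$, the edge is an inversion exactly when $i>j$. By (2) and Lemma \ref{l position}, row $r$ contributes
\[
C_{R_r}\Big(\sum_{1\le i<\min(j,\beta_r)}q^{\beta_r-i}+\sum_{j<i\le\beta_r}q^{\beta_r-i+1}\Big)=C_{R_r}\,q[\beta_r-1]_q,
\]
which does not depend on $j$.

The arrays belonging to $(\beta,s)$ therefore have total weight $f_{\beta,s}(q)$. Their row lengths are $\beta_1,\dots,\beta_{k-1},\beta_k+m-s$, together with $s$ if $s>0$. Lemma \ref{l barbell expansion} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t lower}}
We first treat chains of cliques. The restriction of a strong coloring to an initial part of the chain need not be strong, so the induction uses a larger class of colorings.

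\begin{defin}
Let $H$ be a chain of cliques, and let $\kappa$ be a proper coloring with root color $c$. We call $\kappa$ \emph{admissible} if every right-unbalanced ladder contains the root. Its \emph{flags} $\ell,\rho\in\{0,1\}$ are defined as follows:
\begin{itemize}
\item $\ell=1$ if and only if $c>1$ and the $(c-1)$-ladder through the root is right-unbalanced;
\item $\rho=1$ if and only if the $c$-ladder through the root is balanced.
\end{itemize}
\end{defin}

The root lies in only one maximal clique, so it is an end of each ladder containing it. Its $(c-1)$-ladder is thus never left-unbalanced, and its $c$-ladder is never right-unbalanced. In particular, $\kappa$ is strong if and only if it is admissible and $\ell=0$.

We write $\chi(\cdot)$ for the truth value of a statement.

\begin{lemma}
\label{l extend}
Let $H'$, $U$, and $d$ be as in \eqref{e glue}, and let $\kappa'$ extend a coloring $\kappa$ of $H$ with root color $c$ and flags $\ell,\rho$. Then $\kappa'$ is admissible if and only if $\kappa$ is admissible and the following hold:
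\begin{enumerate}
\item[(E1)] if $j\in U\setminus\{1,d,c+1\}$, then $j-1\in U$;
\item[(E2)] if $\ell=1$, then $c-1\in U$;
\item[(E3)] if $\rho=1$ and $c+1\in U$, then $d=c+1$.
\end{enumerate}
The flags of $\kappa'$ are
\begin{equation}
\label{e flags}
\ell'=\begin{cases}\rho&\text{if }d=c+1,\\ \chi(d>1,\ d-1\notin U)&\text{otherwise,}\end{cases}
\qquad
\rho'=\begin{cases}\ell&\text{if }d=c-1,\\ \chi(d+1\in U)&\text{otherwise.}\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
The $(c-1)$-ladder through the old root gains a vertex of color $c-1$ exactly when $c-1\in U$. Its $c$-ladder gains a vertex of color $c+1$ exactly when $c+1\in U$. All other ladders of $\kappa$ are unchanged. For $j\notin\{c-1,c\}$, the new vertices with colors $j$ and $j+1$, if there are any, form one new ladder. All assertions follow from this description.
\end{proof}

For a single clique, these notions depend only on the set of colors and the color of the root. Accordingly, a \emph{marked set} is a pair $(S,c)$ with $c\in S$ such that $j-1\in S$ for all $j\in S\setminus\{1,c\}$. Its flags are $\ell=\chi(c>1,\ c-1\notin S)$ and $\rho=\chi(c+1\in S)$.

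\begin{defin}
Fix $a,m\ge1$.

A \emph{configuration} $(S,c,U,d)$ consists of a marked set $(S,c)$ with $|S|=a$, a set $U\not\ni c$ with $|U|=m$, and an element $d\in U$, such that (E1)--(E3) hold for the flags of $(S,c)$. It has content $S+U$, weight $|S_{>c}|+|U_{<c}|+|U_{>d}|$, and the flags $\ell',\rho'$ in \eqref{e flags}.

A \emph{target} $(k,i,W,d)$ consists of integers $k\ge0$ and $i\in I_{a,m}(k)$ and a marked set $(W,d)$ with $|W|=a+m-k$. It has content $[1,k]+W$, weight $i+|W_{>d}|$, and the flags of $(W,d)$.
\end{defin}

Configurations describe the admissible colorings of two cliques that share a vertex, and targets correspond to the terms in Lemma \ref{l gamma}. The main step is the following comparison.

\begin{lemma}
\label{l main}
There is an injection from configurations to targets that preserves $d$, the content, and the weight, and does not increase either flag.
\end{lemma}
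\begin{proof}
Fix $d$ and a content for which a configuration exists. Let $\mu(j)\in\{0,1,2\}$ be the multiplicity of $j$. In an admissible coloring with root color $d$, no $(j-1)$-ladder with $j\ne d$ is right-unbalanced. Hence $\mu$ is weakly decreasing on $[1,d-1]$ and on $[d,\infty)$. Put
\[
D=\{j:\mu(j)=2\},\qquad E_1=\{j<d:\mu(j)=1\},\qquad E_2=\{j\ge d:\mu(j)=1\}.
\]
Both $E_1$ and $E_2$ are intervals. Let $t=|D|$, $p=|E_1|$, $u=|E_2|$, $a'=a-t$, and $m'=m-t$. Then $a'\ge1$ and $p+u=a'+m'$. Abbreviate $I=I_{a',m'}$, so that $I_{a,m}(t+k)=t+I(k)$.

Encode a configuration by two words $w_1$ and $w_2$ indexed by $E_1$ and $E_2$. We write $\sC$ for $c$, $\sS$ for any other element of $S$, and $\sU$ for an element of $U$. By (E1) and the definition of a marked set, neither word has an $\sS$ next to a $\sU$. So the word without $\sC$ is constant, and the other word is constant on each side of $\sC$.

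For the word $w$ containing $\sC$, let $h(w)$ be the number of letters $\sS$ after $\sC$ plus the number of letters $\sU$ before $\sC$. If $w$ contains both $\sS$ and $\sU$, it is $\sS\cdots\sS\sC\sU\cdots\sU$ or the reverse, and $h(w)$ is $0$ or $|w|-1$ respectively. Otherwise $h(w)$ records the position of $\sC$. In all cases,
\begin{equation}
\label{e h}
0\le h(w)\le|w|-1,\quad\text{and $w$ is determined by $h(w)$ and its multiset of letters}.
\end{equation}

Since $c\notin D$, the weight of a configuration is $t+|D_{>d}|+g$, where
\[
g=|(S\setminus D)_{>c}|+|(U\setminus D)_{<c}|+|(U\setminus D)_{>d}|.
\]
We use the following three families of targets:
\[
\begin{array}{lll}
\cY_0:&k=t,&W=D\cup E_1\cup E_2;\\
\cY_1:&k=t+p,&W=D\cup E_2;\\
\cY_2:&k=t+p+u,\quad&W=D.
\end{array}
\]
A target is determined by its family and its weight, so it is enough to assign a family to each configuration.

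\smallskip
\emph{Case 1: $d\notin D$.} Here $d=\min E_2$, the word $w_2$ begins with $\sU$, and we have $D=[1,t]$ and $D\cup E_1=[1,t+p]$. So $\cY_0$ and $\cY_1$ consist of targets with the required content. We use $\cY_1$ only when $p\ge1$.

Put $i'=g-(u-1)$. There is a target of the correct weight in $\cY_0$ if $i'\in I(0)=[0,m'-1]$, and in $\cY_1$ if $i'\in I(p)$. The second flag is $\chi(u>1)$ for every configuration and for both families. The first flag of $\cY_0$ is $1$ only if $d>1$ and $\mu(d-1)=0$, and then every configuration has $\ell'=1$. The flags therefore always permit $\cY_0$, and they permit $\cY_1$ when $\ell'=1$.

There are three types of configurations. In the last two, let $j\ge1$ be the number of letters of $w_2$ before $\sC$.
\begin{enumerate}
\item[(a)] $\sC$ is in $w_1$. Then $w_2$ is all $\sU$, $a'\le p$, and $i'=h(w_1)\in[0,p-1]$.
\item[(b)] $\sC$ is in $w_2$, and $w_1$ is empty or all $\sU$. Then $i'=p+j-1\in[p,m'-1]$.
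\item[(c)] $\sC$ is in $w_2$, and $w_1$ is nonempty and all $\sS$. Then $a'>p$, $\ell'=1$, and $i'=j-1\in[0,m'-1]$.
\end{enumerate}
Within each type, $i'$ determines the configuration.

Suppose $a'\le p$. Only (a) and (b) occur, and all values of $i'$ are distinct. Use $\cY_0$ if $i'<m'$. Otherwise the type is (a) and $i'\in[m',p-1]=I(p)$, and we use $\cY_1$. In that event $h(w_1)\ge m'$ exceeds the number of letters $\sU$ in $w_1$. So $w_1$ ends in $\sS$, which gives $\ell'=1$ as required.

Suppose $a'>p$. Only (b) and (c) occur. Use $\cY_0$ for type (b), and also for type (c) with $i'<p$. Use $\cY_1$ for type (c) with $i'\ge p$, which is possible because $I(p)=[p,m'-1]$. No two configurations receive the same target.

\smallskip
\emph{Case 2: $d\in D$.} Since $d\in S\setminus\{c\}$, either $d=1$ or $d-1\in S$. Hence $w_1$ does not end in $\sU$, and we have $D\cup E_1=[1,t+p]$ and $D\cup E_1\cup E_2=[1,t+p+u]$. So $\cY_1$ and $\cY_2$ consist of targets with the required content. We use $\cY_1$ only when $u\ge1$.

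There is a target of the correct weight in $\cY_2$ if $g\in I(p+u)=[m',p+u-1]$, and in $\cY_1$ if $g-u\in I(p)$. The first flag is $\chi(p\ge1)$ for every configuration and for both families. The second flag of $\cY_2$ is $1$ only if $d+1\in D$, and then every configuration has $\rho'=1$. If $w_2$ begins with $\sU$, then $d+1\in U$ and again $\rho'=1$. The flags therefore always permit $\cY_2$, and they permit $\cY_1$ when $w_2$ begins with $\sU$.

Again there are three types.
\begin{enumerate}
\item[(a)] $\sC$ is in $w_2$. Then $w_1$ is empty or all $\sS$, $a'>p$, and $g=m'+h(w_2)\in[m',m'+u-1]$.
\item[(b)] $\sC$ is in $w_1$, and $w_2$ is empty or all $\sS$. Then $m'<p$ and $g=u+h(w_1)$.
\item[(c)] $\sC$ is in $w_1$, and $w_2$ is nonempty and all $\sU$. Then $a'\le p$ and $g=u+h(w_1)$.
\end{enumerate}
Within each type, $g$ determines the configuration by \eqref{e h}. In types (b) and (c), every $\sU$ in $w_1$ precedes $\sC$, so $g\in[m',p+u-1]$. In these two types we also have $g=p+u-1$ whenever $w_1$ contains a $\sU$.

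Use $\cY_2$ except in the following two situations, where we use $\cY_1$.
\begin{itemize}
\item The type is (a) and $g\ge p+u$. Then $g-u\in[p,m'-1]=I(p)$. Moreover $h(w_2)\ge a'$ exceeds the number of letters $\sS$, so $w_2$ begins with $\sU$.
\item The type is (c), $g=p+u-1$, and $m'<p$. Then $g-u\in[m',p-1]=I(p)$, and $w_2$ begins with $\sU$.
\end{itemize}
Types (a) and (c) cannot both occur. A collision would therefore have to take place in $\cY_2$ and involve type (b), so assume $m'<p$. If $m'=0$, then type (c) does not occur, type (a) has $g<u$, and type (b) has $g\ge u$. If $m'\ge1$, then type (b) has $g=p+u-1$. This exceeds every value in type (a), and a configuration of type (c) with this value was sent to $\cY_1$. So there is no collision.
\end{proof}

Iterating this injection gives the bound for chains of cliques. Let $\sigma^G_\lambda(q)$ be the sum of $q^{\inv(\kappa)}$ over the strong colorings $\kappa$ of $G$ with content $[1,\lambda_1]+[1,\lambda_2]+\cdots$. Distinct tableaux in $\Str_P(\lambda)$ give distinct colorings of this kind. To prove \eqref{e lower}, it is thus enough to show that $c_\lambda^P(q)-\sigma^G_\lambda(q)\in\NN[q]$.

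\begin{lemma}
\label{l chains}
If $G=\inc(P)$ is a disjoint union of chains of cliques, then $c_\lambda^P(q)-\sigma^G_\lambda(q)\in\NN[q]$ for all $\lambda$.
\end{lemma}
\begin{proof}
Both $X_G(\bx,q)$ and $\sum_\lambda\sigma_\lambda^G(q)e_\lambda$ are multiplicative over components, so we may assume that $G$ is connected.

For each chain of cliques $H$ we construct two things. The first is a finite set of \emph{terms} $\tau$, each equipped with an integer $\wt(\tau)\ge0$, a partition $\nu(\tau)$, and an integer $a(\tau)\ge1$, such that
\begin{equation}
\label{e terms}
X_H(c)=\sum_\tau q^{\wt(\tau)}e_{\nu(\tau)}B_{a(\tau)}(c).
\end{equation}
The second is an injection $\kappa\mapsto(\tau,S,c)$ from the admissible colorings of $H$ to terms paired with marked sets of size $a(\tau)$, with these properties:
\begin{enumerate}
\item $c$ is the root color of $\kappa$, and $\inv(\kappa)=\wt(\tau)+|S_{>c}|$;
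\item the content of $\kappa$ is $S+[1,\nu_1]+[1,\nu_2]+\cdots$, where $\nu=\nu(\tau)$;
\item each flag of $(S,c)$ is at most the corresponding flag of $\kappa$.
\end{enumerate}
For a single vertex, take one term with $\wt=0$, $\nu=\varnothing$, and $a=1$.

Now let $H'$ be obtained from $H$ as in \eqref{e glue}. Its terms are the tuples $(\tau,k,i,\pi)$, where $\tau$ is a term of $H$, $0\le k<a(\tau)+m$, $i\in I_{a(\tau),m}(k)$, and $\pi$ is a permutation of $m-1$ letters. Such a term has weight $\wt(\tau)+i+\inv(\pi)$. Its partition is $\nu(\tau)$ with a part $k$ added, and its last parameter is $a(\tau)+m-k$. Then \eqref{e terms} holds for $H'$ by \eqref{e glue} and Lemma \ref{l gamma}.

An admissible coloring $\kappa'$ of $H'$ is given by an admissible coloring $\kappa$ of $H$, a pair $(U,d)$ satisfying (E1)--(E3), and the relative order $\pi$ of the other $m-1$ new colors. Let $\kappa\mapsto(\tau,S,c)$. Lowering $\ell$ or $\rho$ preserves (E1)--(E3) and does not raise the flags in \eqref{e flags}. By (3), the tuple $(S,c,U,d)$ is therefore a configuration whose flags are at most those of $\kappa'$. Lemma \ref{l main} sends it to a target $(k,i,W,d)$, and we set
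\[
\kappa'\mapsto\big((\tau,k,i,\pi),W,d\big).
\]
This map is injective and satisfies (1)--(3), which completes the construction.

Finally, take $H=G$ and let $\kappa$ be strong. Its first flag is $0$, so the first flag of $(S,c)$ is $0$, which means that $S=[1,a(\tau)]$. By (2), if $\kappa$ is counted by $\sigma_\lambda^G(q)$, then $\lambda$ is $\nu(\tau)$ with a part $a(\tau)$ added. Summing over $c\in[1,a(\tau)]$ and using (1), we have the coefficientwise inequality
\[
\sigma_\lambda^G(q)\le\sum_{\tau:\ \nu(\tau)\cup a(\tau)=\lambda}q^{\wt(\tau)}[a(\tau)]_q.
\]
The right side is $c_\lambda^P(q)$ by \eqref{e terms}.
\end{proof}

To finish the proof of Theorem \ref{t lower}, we shorten the parts of the graph where the overlaps are large.

\begin{proof}
We show by induction on $n$ that $c^P_\lambda(q)-\sigma_\lambda^G(q)\in\NN[q]$ whenever $\lambda_1\le N$. Set $x_j=0$ for $j>N$. The functions $e_\lambda$ with $\lambda_1\le N$ remain linearly independent, so only colorings with colors in $[1,N]$ matter.

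If $G$ has a clique with more than $N$ vertices, both polynomials are zero. If all consecutive maximal cliques share at most one vertex, Lemma \ref{l chains} applies. In the remaining case, take a maximal run of at least two maximal cliques in which consecutive members share at least two vertices. These cliques have $N$ vertices each, and consecutive ones share $N-1$. Their union is an interval $J$ of $M>N$ vertices, in which $i\ne j$ are adjacent exactly when $|i-j|<N$. Only the first and last vertices of $J$ can have neighbors outside $J$.

Form $G'$ by deleting the last $N$ vertices of $J$ and joining the outside neighbors of $\max J$ to $\max J-N$. After an order-preserving relabeling, $G'$ again satisfies the hypothesis of the theorem.

A proper coloring of $J$ by $[1,N]$ has period $N$. In particular, $\max J$ and $\max J-N$ have the same color, so a coloring $\kappa$ of $G$ restricts to a coloring of $G'$. Let $s=\max(0,2N-M)$, the number of deleted vertices among the first $N$ vertices of $J$. Every coloring of $G'$ has $s!$ extensions, one for each ordering of the missing colors on these $s$ vertices.

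The deleted vertices carry each color once. A deleted vertex $v$ has $N-\kappa(v)$ earlier neighbors in $J$ with a larger color, unless it is one of the $s$ vertices just mentioned. In that case we must subtract the number of later vertices among those $s$ that have a larger color. Summing over the extensions thus multiplies the weight of a coloring of $G'$ by
\[
q^{\binom N2-\binom s2}[s]_q!\;x_1\cdots x_N.
\]

For $j<N$, the vertices of $J$ with colors $j$ and $j+1$ induce a connected graph. The same is true in the shortened interval, unless there are no such vertices there. So passing from $G'$ to $G$ either adds one vertex of each color to a single $j$-ladder or creates one balanced $j$-ladder. Hence $\kappa$ is strong if and only if its restriction is strong.

It follows that $c_\lambda^P(q)-\sigma_\lambda^G(q)$ is zero if $\lambda_1<N$. If $\lambda_1=N$, it is $q^{\binom N2-\binom s2}[s]_q!$ times the corresponding difference for $G'$ and $(\lambda_2,\lambda_3,\dots)$, which lies in $\NN[q]$ by induction.
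\end{proof}

\section{Special cases}
There are two natural situations in which the hypothesis of Theorem \ref{t lower} is automatic. The first places no restriction on the shape.

\begin{corollary}
\label{c chains}
If $\inc(P)$ is a disjoint union of chains of cliques, then Conjecture \ref{conj lower} holds for $P$ and every $\lambda$.
\end{corollary}

The second, obtained by taking $N=3$, places no restriction on the order.

\begin{corollary}
\label{c three}
Conjecture \ref{conj lower} holds for every natural unit interval order and every shape with at most three columns.
\end{corollary}

The next example shows that Theorem \ref{t barbell} does not extend to either family.

\begin{exmp}
Let $\inc(P)$ have maximal cliques $\{1,2\}$, $\{2,3,4\}$, and $\{4,5\}$. Lemma \ref{l gamma} gives
\[
\Gamma_2B_2=(1+q)B_4+q\,e_1B_3+q^2e_3B_1.
\]
Applying $\Gamma_1$ and summing over the color of the root, we find $c^P_{(3,2)}(q)=q^2+q^3$. The powerful tableaux of shape $(3,2)$ are
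\[
\begin{ytableau}1&2&3\\4&5\end{ytableau}\qquad\qquad
\begin{ytableau}2&1&3\\5&4\end{ytableau}\qquad\qquad
\begin{ytableau}1&3&2\\4&5\end{ytableau}
\]
with $2$, $3$, and $3$ inversions. The first two are strong, while the third has the right-unbalanced ladder $\{3,4,5\}$. Here the strong tableaux attain the lower bound, and the powerful tableaux overcount by $q^3$.
\end{exmp}

The first case of Conjecture \ref{conj lower} outside the scope of Theorem \ref{t lower} is that of four-column shapes for graphs in which two consecutive maximal cliques share exactly two vertices.

\end{document}
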